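# Sharp noise-amplitude dependence of the invariant density for piecewise expanding one-dimensional maps

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the invariant density $\rho_\eta$ of a mixing, piecewise expanding map responds to additive noise of small amplitude $\eta$. No symmetry or Markov property is assumed. Each jump of $\rho_0$ acquires a boundary layer, and the flux $\kappa$ out of these layers decides the outcome. The ratio $\|\rho_\eta-\rho_0\|_1/\eta$ has a finite limit if $\kappa=0$, and diverges otherwise. Under a separation condition on the singular orbits we find its exact logarithmic growth. The law $K\eta\ln(1/\eta)$, with explicit $K>0$, holds for almost every mixing tent map and for a large class of fully chaotic maps. The Lyapunov exponent can acquire a correction of the same order.

## 1. INTRODUCTION

Statistical predictions for a chaotic one-dimensional map rest on its invariant density. Since real systems are noisy, it is important to know how far noise of amplitude $\eta$ displaces this density. The question is most delicate when the noise-free density has jumps, as it commonly does for piecewise expanding maps. Seshadri, Balakrishnan and Lakshmibala [1] showed how noise removes the jumps under periodic boundary conditions. They also solved two symmetric maps exactly, and in both solutions the $L^1$ displacement is proportional to $\eta$ at small $\eta$.

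For piecewise expanding maps the standard estimate is Keller's upper bound $O(\eta\ln(1/\eta))$ [2]. Stability of the density and of the spectral gap is treated in [3–5], and under weaker smoothness in [6]. From numerical evidence, Lin [7] proposed that the displacement is comparable to that caused by a single application of the noise, which is of order $\eta$ for a density with jumps. Galatolo and Marsan [8] established the exponent one, which leaves the logarithm undecided. Logarithms are known to occur for deterministic perturbations [9–12] and for Ulam's discretization [13]. We know of no earlier proof that one occurs for centred additive noise.

In this paper we give a necessary and sufficient condition for the linear law, and find the law that replaces it. Keller's bound turns out to be sharp, and Lin's rule fails for almost every mixing tent map. Sec. 2 describes the jumps and provides a uniform mixing estimate. In Sec. 3 we construct the boundary layer and define its flux. The main theorem is proved in Sec. 4 and applied to solvable models in Sec. 5. We end with the Lyapunov exponent. The separation of the jumps from the rest of the density follows Baladi [10]. The idea of following a defect along a singular orbit for a logarithmic time comes from the deterministic theory [11,12].

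## 2. JUMPS OF THE INVARIANT DENSITY AND UNIFORM MIXING

Let I be $[-1,1]$ with its ends identified to a point, which we call the seam. Consider

$$x_{n+1}=f(x_n)+\eta\,\xi_{n+1}. \tag{1}$$

The $\xi_n$ are independent, with mean zero and a common bounded density $g$ supported in $[-1,1]$. There is a finite nonempty set $S$ such that $f$ is $C^3$ on each arc of $\mathrm I\setminus S$, up to its ends, with $1<\alpha\le|f'|\le\beta$.

We write $\|h\|$ for the $L^1$ norm, and $\|h\|_{BV}=\|h\|+\operatorname{var}h$. Let $L$ be the Frobenius–Perron operator of $f$, let $G_\eta$ be convolution with the law of $\eta\xi$, and put $P_\eta=G_\eta L$. The operator $G_\eta$ increases neither $\|h\|$ nor $\operatorname{var}h$, and $\|(G_\eta-1)h\|\le\eta\operatorname{var}h$.

We assume that $f$ is *mixing*: on $BV$, the eigenvalue 1 of $L$ is simple and is the only one of unit modulus. This holds if every arc eventually covers one fixed interval, and it gives $L$ a spectral gap [14]. The invariant density of $f$ is denoted by $\rho_0$. The positive constants $C,\delta$ may change from line to line.

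Integration by parts on each branch gives the identity of measures

$$(Lh)'=f_*\Big(1_{\mathrm I\setminus S}\frac{h'}{f'}\Big)-L\Big(\frac{hf''}{f'^2}\Big)+\sum_{c\in S,\ \sigma=\pm}\frac{\sigma\,h(c^\sigma)}{f'(c^\sigma)}\,\delta_{f(c^\sigma)}, \tag{2}$$

where $c^\pm$ indicates a one-sided limit. Put $h=\rho_0$. The first term contracts total mass by $1/\alpha$. Hence $\rho_0'$ has no singular continuous part, and its atoms lie on the forward orbits of $S$. Its absolutely continuous part is $r=-\sum_n L_1^nL(\rho_0f''/f'^2)$, where $L_1h=L(h/f')$. The $n$th term has $L^1$ norm at most $C\alpha^{-n}$ and variation at most $C^{n+1}$. Bounding the effect of a translation by the better of these two estimates, term by term, we obtain

$$\rho_0'=\sum_xJ(x)\,\delta_x+r,\qquad \|r(\cdot+t)-r\|\le C|t|^\delta . \tag{3}$$

Let $H$ be the unit step and $\psi(u)=\mathrm{Prob}(\xi\le u)-H(u)$. Then $\int\psi=0$ and $\|\psi\|=\langle|\xi|\rangle$. Since $(G_\eta-1)\rho_0=\rho_0'*\psi(\cdot/\eta)$, Eq. (3) gives, in $L^1$,

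$$(G_\eta-1)\rho_0=\sum_xJ(x)\,\psi\Big(\frac{\cdot-x}{\eta}\Big)+O(\eta^{1+\delta}). \tag{4}$$

Let $V$ be the smallest set that contains the jump points and is closed under $x\mapsto f(x^\pm)$. It is contained in the $2|S|$ one-sided orbits of $S$. Each of these is eventually periodic or meets $S$ only finitely often. Thus $V$ consists of a finite set $V_*$ and finitely many disjoint infinite orbits $z_0,z_1,\dots$ that avoid $S$. We call the latter *rays*. By starting each ray late enough, we ensure that $z_k$ is the only point of $S\cup V$ sent to $z_{k+1}$. Eq. (2) then gives $J(z_{k+1})=J(z_k)/f'(z_k)$.

Let $d_n$ be the least distance between distinct points of $S$, $V_*$ and the ray points $z_k$ with $k\le n$. (Put $d_n=1$ if there is only one such point.) If $V$ is finite, $d_n$ is constant.

We shall need the fact that, for small $\eta\ge0$, there is a unique invariant density $\rho_\eta$, bounded in $BV$ uniformly in $\eta$, with

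$$\Big\|P_\eta^nh-\rho_\eta\!\int\! h\Big\|_{BV}\le C\theta^n\|h\|_{BV},\qquad\theta<1. \tag{5}$$

Estimates of this kind are known [2–5]. We include a proof that allows periodic points in $S$, using an escape argument in the spirit of [4]. We first show that there are $C$ and $\vartheta<1$ such that, for each $k$ and all sufficiently small $\eta>0$,

$$|P_\eta^kh(c^\pm)|\le C\vartheta^k\operatorname{var}h+C_k\|h\|,\qquad c\in S. \tag{6}$$

The case $k=0$ is clear. For $k\ge1$, the left side is at most

$$\frac{\sup g}{\eta}\int|h(y)|\,\mathrm{Prob}(\mathcal E\mid x_0=y)\,dy,\qquad \mathcal E=\{|f(x_{k-1})-c|\le\eta\}.$$

Put $Q_k=\{c\}$, and let $Q_j$ be the finite set of one-sided preimages of $Q_{j+1}$. If $f(y)$ is close enough to $Q_{j+1}$, then $\mathrm{dist}(y,Q_j)\le\alpha^{-1}\mathrm{dist}(f(y),Q_{j+1})$. Backward induction therefore shows that, on $\mathcal E$,

$$\Delta_j:=\mathrm{dist}(x_j,Q_j)/\eta\le R_0:=1/(\alpha-1)\qquad(j<k).$$

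Choose $\omega>0$ such that both $\xi>\omega$ and $\xi<-\omega$ have probability at least $\omega$. Given the past, with probability at least $\omega$ the kick $\xi_{j+1}$ exceeds $\omega$ in size and points away from the point of $Q_{j+1}$ nearest to $f(x_j)$. On $\mathcal E$ such a kick gives $\Delta_{j+1}\ge\Delta_j+\omega$. So $\mathcal E$ excludes a run of more than $R_0/\omega$ of them before time $k$.

It follows that $\mathrm{Prob}(\mathcal E\mid x_0)\le C\vartheta^k$, and that this probability vanishes unless $x_0$ is within $R_0\eta$ of $Q_0$. The suprema of $|h|$ over these disjoint arcs add up to at most $\operatorname{var}h+C_k\|h\|$. This proves (6).

By Eq. (2), $\operatorname{var}P_\eta h\le\alpha^{-1}\operatorname{var}h+C\|h\|+C\sum_{c,\sigma}|h(c^\sigma)|$. Iterating this and using (6), we find an $n$ with $\operatorname{var}P_\eta^nh\le\frac12\operatorname{var}h+C\|h\|$ for all small $\eta>0$. For $\eta=0$ such an inequality is classical [14]. By the Keller–Liverani theorem [5], this uniform inequality and the bound $\|(P_\eta-L)h\|\le C\eta\|h\|_{BV}$ make the spectral gap of $L$ persist with uniform constants. This is (5).

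Define $\mathcal R_\eta h=\sum_{n\ge0}(P_\eta^nh-\rho_\eta\int h)$, so that $\mathcal R_\eta(1-P_\eta)h=h-\rho_\eta\int h$. If $\|h\|\le\tau\le M$ and $\|h\|_{BV}\le M$, the $n$th term has norm at most $\min(2\tau,C\theta^nM)$. Hence

$$\|\mathcal R_\eta h\|\le C\tau\,[1+\ln(M/\tau)]. \tag{7}$$

The displacement $D=\rho_\eta-\rho_0$ has two exact representations:

$$D=\mathcal R_\eta(G_\eta-1)\rho_0=\mathcal R_0w,\qquad w:=(1-L)D=(G_\eta-1)(\rho_0+LD). \tag{8}$$

With $\ell=\ln(1/\eta)$, Eqs. (7) and (8) give Keller's bound $\|D\|\le C\eta\ell$.

## 3. THE BOUNDARY LAYER AND ITS FLUX

We magnify a neighbourhood of each point of $V$ by the factor $1/\eta$. On $X=V\times\mathbb R$ the map becomes

$$T(x,u)=\big(f(x^\sigma),\,f'(x^\sigma)u\big),\qquad\sigma=\operatorname{sgn}u. \tag{9}$$

Let $\mathcal L$ be its Frobenius–Perron operator, let $\mathcal G$ be convolution with $g$ in $u$, and put $\mathcal P=\mathcal{GL}$. For a function $\Theta=(\Theta_x)_{x\in V}$ on $X$, integrals and variations are summed over $x$. We transfer $\Theta$ to I by periodizing

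$$\iota\Theta(y)=\sum_x\Theta_x\big((y-x)/\eta\big).$$

Then $\|\iota\Theta\|\le\eta\|\Theta\|$, $\operatorname{var}\iota\Theta\le\operatorname{var}\Theta$ and $G_\eta\iota=\iota\mathcal G$.

Suppose that $\Theta$ vanishes for $|u|>R$, where $\eta R<1$. Suppose also that, whenever $\Theta_x\neq0$, no point of $S\setminus\{x\}$ is within $\eta R$ of $x$. Then

$$\|L\iota\Theta-\iota\mathcal L\Theta\|\le C\eta^2R^2\operatorname{var}\Theta. \tag{10}$$

Indeed, on each half-line $\Theta_x$ is a superposition of indicators of intervals with one end at $0$, with total weight at most its variation. The two images of such an indicator have heights differing by $O(\eta R)$ and lengths differing by $O(\eta^2R^2)$. By approximation, the left side of (10) is $o(\eta)$ for every fixed $\Theta\in L^1(X)$.

Consequently $P_\eta^n\iota\Theta=\iota\mathcal P^n\Theta+o(\eta)$ for fixed $n$. Apply (5) to $\iota\Theta$, with $\Theta$ compactly supported, magnify, and let $\eta\to0$. Lower semicontinuity of the variation gives

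$$\operatorname{var}\mathcal P^n\Theta\le C\theta^n\operatorname{var}\Theta. \tag{11}$$

Put $\Psi_x=J(x)\psi$. Applying (11) to each $\Psi_x$ and summing, we see that the *boundary layer*

$$\Phi=\sum_{n\ge0}\mathcal P^n\Psi,\qquad(1-\mathcal P)\Phi=\Psi, \tag{12}$$

converges in variation and vanishes as $|u|\to\infty$. It need not be integrable. However, consider

$$W:=(1-\mathcal L)\Phi=\Psi+\sum_{n\ge0}(\mathcal G-1)\mathcal L\mathcal P^n\Psi. \tag{13}$$

The $n$th term has integral zero, has norm at most $C\theta^n$, and vanishes for $|u|>C\beta^n$. Therefore

$$W\in L^1(X),\qquad\int W=0,\qquad\|W1_{|u|>R}\|\le CR^{-\delta}. \tag{14}$$

By (8), $w=(G_\eta-1)\rho_0+\sum_n(G_\eta-1)LP_\eta^n(G_\eta-1)\rho_0$. The $n$th term has norm at most $C\eta\theta^n$. By (4) and (10), it differs by $o(\eta)$ from the image under $\iota$ of the corresponding term of (13). Dominated convergence gives

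$$\|w-\iota W\|=o(\eta). \tag{15}$$

All the effects of the noise are thus contained in one source $W$, which the noise-free map then transports.

The map $T$ sends each half-line $\{x\}\times\mathbb R_\pm$ linearly onto another. Every half-line ends up in a cycle, or in one of the two sequences of half-lines that start over the initial point $z_0$ of a ray. We call these finitely many cycles and sequences *channels*.

In each channel $\gamma$ choose a half-line, taking the one over $z_0$ for a ray. Let $A_\gamma(n)$ be the factor by which $T^n$ stretches it. Let $Y_\gamma$ be the whole half-line for a ray, and its segment $1\le|u|<A_\gamma(p)$ for a cycle of period $p$. The sets $T^nY_\gamma$ are pairwise disjoint. The orbit of any point with $u\ne0$ merges with that of exactly one point $\pi(x,u)$ of $Y=\bigcup Y_\gamma$. We define the *flux* by pushing $W$ forward:

$$F=\pi_*W,\qquad\kappa_\gamma=\int_{Y_\gamma}|F|,\qquad m_\gamma=\int_{Y_\gamma}F,\qquad\kappa=\sum_\gamma\kappa_\gamma . \tag{16}$$

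By (14), $\sum m_\gamma=0$.

These numbers can be read off from $\Phi$. The operator $\mathcal L$ contracts by $1/\alpha$ the sum over half-lines of the supremum norms, so $\Phi=\sum_k\mathcal L^kW$. An orbit visits $T^nY$ at most once. Hence $\pi_*(\Phi1_{T^nY})=\pi_*(W1_{X_n})$, where $X_n$ is the set of points whose orbits visit $T^nY$. As $X_n$ increases to almost all of $X$,

$$F=\lim_n\pi_*(\Phi1_{T^nY}),\qquad\kappa_\gamma=\lim_n\int_{T^nY_\gamma}|\Phi|,\qquad m_\gamma=\lim_n\int_{T^nY_\gamma}\Phi . \tag{17}$$

Along a ray the flux can be computed. Put $J_0=J(z_0)$, $a_k=(f^k)'(z_0)$ and $F_k(u)=|a_k|\Phi_{z_k}(a_ku)$. Differentiate $\Phi=\mathcal P\Phi+\Psi$ and use $J(z_k)=J_0/a_k$. This shows that $F_k'+J_0\delta_0$ is obtained from $F_{k-1}'+J_0\delta_0$ by convolution with the law of $\xi_k/a_k$. By (17), $F_k\to F$ over $z_0$, and so

$$F'+J_0\delta_0=\mu*\mathrm{law}\Big(\sum_{k\ge1}\xi_k/a_k\Big),\qquad\mu=\Phi_{z_0}'+J_0\delta_0 . \tag{18}$$

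Two consequences will be used.

(i) *If $F=0$ over $z_0$, then $J$ and $\Phi$ vanish on the whole ray.* The right side of (18) is absolutely continuous, so $J_0=0$. The law in (18) has an entire characteristic function, whose zeros are isolated, so $\mu=0$. Hence every $F_k$ vanishes.

(ii) If $z_0$ has no preimage in $V$, then $\Phi_{z_0}=J_0\psi$. In that case $F=J_0[\mathrm{Prob}(Z\le u)-H(u)]$, where $Z=\sum_{k\ge0}\xi_k/a_k$. The two channels of the ray then satisfy

$$\kappa_++\kappa_-=|J_0|\,\langle|Z|\rangle,\qquad m_++m_-=0 . \tag{19}$$

## 4. DEPENDENCE OF $\rho_\eta$ ON THE NOISE AMPLITUDE

Let $N_\gamma$ be the least $n$ with $\eta A_\gamma(n)\ge1$. This is the time, of order $\ell=\ln(1/\eta)$, that a disturbance of width $\eta$ spends in channel $\gamma$.

**Theorem.** *Let $f$ and the noise be as in Sec. 2, and let $\eta\to0$.*

*(a) If $\kappa=0$, then $\Phi$ is integrable and*

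$$\frac{\|\rho_\eta-\rho_0\|}{\eta}\to\|\Phi\|+\Big|\int\Phi\Big|. \tag{20}$$

*This limit is zero if and only if $\rho_0$ is continuous.*

*(b) If $\kappa>0$, then $\|\rho_\eta-\rho_0\|/\eta\to\infty$. This is the case, for every admissible noise, whenever $\rho_0$ has infinitely many jumps. If $\kappa>0$ and $\ln(1/d_n)=O(n)$, then $\|\rho_\eta-\rho_0\|$ lies between two positive multiples of $\eta\ell$.*

*(c) If $\ln(1/d_n)=o(n)$, in particular if $V$ is finite, then*

$$\|\rho_\eta-\rho_0\|=\eta\Big(\sum_\gamma\kappa_\gamma N_\gamma+\Big|\sum_\gamma m_\gamma N_\gamma\Big|\Big)+o(\eta\ell). \tag{21}$$

*If in addition the limits $\chi_\gamma=\lim n^{-1}\ln A_\gamma(n)$ exist, as they do for cycles, then*

$$\frac{\|\rho_\eta-\rho_0\|}{\eta\ln(1/\eta)}\to K=\sum_\gamma\frac{\kappa_\gamma}{\chi_\gamma}+\Big|\sum_\gamma\frac{m_\gamma}{\chi_\gamma}\Big|. \tag{22}$$

**Proof of (a).** By (i), $\Phi$ vanishes on the rays, so only finitely many half-lines matter. On a half-line that is not in a cycle, $\Phi=\sum\mathcal L^kW$ is a finite sum of rescaled pieces of $W$. On a half-line in a cycle with total stretching factor $A$,

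$$\Phi(u)=\sum_{j\ge0}A^{-j}W^*(A^{-j}u),$$

where $W^*$ is again such a finite sum. The condition $F=0$ says that the same series, taken over all $j\in\mathbb Z$, vanishes. Thus $\Phi(u)=-\sum_{j\ge1}A^jW^*(A^ju)$. In both cases (14) gives $\|\Phi1_{|u|>R}\|\le CR^{-\delta}$. As $\Phi$ is bounded, it is integrable.

Take $R=\eta^{-1/4}$ and $\widetilde D=\iota(\Phi1_{|u|\le R})$. By (4), (10) and (12), the function $(1-P_\eta)(D-\widetilde D)$ has $L^1$ norm $O(\eta^{1+\delta})$ and bounded variation. Eq. (7) then gives

$$D=\widetilde D-\rho_\eta\int\widetilde D+o(\eta).$$

The support of $\widetilde D$ has measure $O(\eta^{3/4})$ and $\rho_\eta$ is uniformly bounded. The norms of the two terms therefore add up to within $o(\eta)$, which proves (20). Finally, by (12), $\Phi=0$ exactly when $J=0$.

**Reduction to separate pulses.** Split $X$ into countably many sets on each of which $T^j=T^k\circ\pi$, for fixed $j$ and $k$. For $\Theta$ carried by one of them,

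$$\Theta-\pi_*\Theta=(1-\mathcal L^j)\Theta-(1-\mathcal L^k)\pi_*\Theta .$$

Hence $W-F$ lies in the closure of $(1-\mathcal L)L^1(X)$. Given $\epsilon>0$, we can therefore choose compactly supported step functions $U$ and $F^\epsilon$, the latter carried by $Y$, with

$$\|F-F^\epsilon\|<\epsilon,\qquad\|W-F^\epsilon-(1-\mathcal L)U\|<2\epsilon .$$

By (10) and (15), for small $\eta$,

$$w=\iota F^\epsilon+(1-L)\iota U+E,\qquad\|E\|\le3\epsilon\eta,\qquad\|E\|_{BV}\le C_\epsilon . \tag{23}$$

Let $F^\epsilon_\gamma$ be the part of $F^\epsilon$ on $Y_\gamma$, and put $b_{\gamma,n}=\iota\mathcal L^nF_\gamma^\epsilon$. This pulse is a stretched copy of $F^\epsilon_\gamma$. It lies within a distance $C_\epsilon\eta A_\gamma(n)$, its *width*, of a point of $V$. Its variation is at most $C_\epsilon/A_\gamma(n)$, and its integral is $\eta\int F_\gamma^\epsilon$.

Consider a collection of pulses with indices at most $n$ and widths less than $d_n/2$. Their supports are disjoint, and by (10) each of them satisfies

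$$\|b_{\gamma,k}\|=\eta\|F_\gamma^\epsilon\|,\qquad\|Lb_{\gamma,k}-b_{\gamma,k+1}\|\le C_\epsilon\eta^2A_\gamma(k). \tag{24}$$

**Proof of (b).** Let $n=n(\eta)$ be the largest integer with $\beta^n/d_n\le\eta^{-1/2}$. For small $\eta$, Eq. (24) applies up to time $n$. Summing it gives $\|L^kb_{\gamma,0}-b_{\gamma,k}\|\le C_\epsilon\eta^{3/2}$ for $k\le n$. Since $(1-L^n)D=\sum_{k<n}L^kw$, Eq. (23) yields

$$2\|D\|\ge n\eta(\kappa-4\epsilon)-2\eta\|U\|-C_\epsilon n\eta^{3/2}.$$

Now $n(\eta)\to\infty$, so $\liminf\|D\|/(\eta\,n(\eta))\ge\kappa/2$. If $\ln(1/d_n)=O(n)$, then $n(\eta)$ is at least a positive multiple of $\ell$, and Keller's bound supplies the other inequality. Lastly, if there are infinitely many jumps, some ray has $J_0\ne0$, and (i) gives $\kappa>0$.

**Proof of (c).** Fix $0<s<1$, and let $n_\gamma$ be the least $n$ with $\eta A_\gamma(n)\ge\eta^s$. Then $0\le N_\gamma-n_\gamma\le Cs\ell+1$. The pulses with $n\le n_\gamma$ have widths $O(\eta^s)$, while $d_n\ge\eta^{o(1)}$ for $n=O(\ell)$. So (24) applies to all of them. Put

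$$\widetilde D=\sum_\gamma\sum_{n<n_\gamma}b_{\gamma,n}.$$

Summing the geometric series that arise from (24), we obtain

$$(1-L)\widetilde D=\iota F^\epsilon-\sum_\gamma b_{\gamma,n_\gamma}+E_1,\qquad\|E_1\|\le C_\epsilon\eta^{1+s},\qquad\|E_1\|_{BV}\le C_\epsilon .$$

Insert this in (23), apply $\mathcal R_0$, and use (7). The terms $E_1$ and $(1-L)\iota U$ contribute $o(\eta\ell)$. The term $E$ contributes at most $C\epsilon\eta\ell+O(\eta)$. Each terminal pulse $b_{\gamma,n_\gamma}$ has norm at most $C_\epsilon\eta$ and variation at most $C_\epsilon\eta^{1-s}$, so it contributes at most $C_\epsilon\eta(1+s\ell)$. Therefore

$$\limsup_{\eta\to0}\frac{\|D-\widetilde D+\rho_0\int\widetilde D\|}{\eta\ell}\le C\epsilon+C_\epsilon s . \tag{25}$$

By disjointness,

$$\|\widetilde D\|=\eta\sum_\gamma n_\gamma\|F^\epsilon_\gamma\|,\qquad\int\widetilde D=\eta\sum_\gamma n_\gamma\int F_\gamma^\epsilon .$$

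The support of $\widetilde D$ has measure $O(\eta^s)$, so the norms of $\widetilde D$ and $\rho_0\int\widetilde D$ add up to within $o(\eta\ell)$. Letting $s\to0$ and then $\epsilon\to0$ proves (21). Eq. (22) follows from $N_\gamma/\ell\to1/\chi_\gamma$. ∎

The first sum in (21) is the weight of the pulses. The second is the change in the bulk of the density that compensates for their net mass.

## 5. SOLVABLE EXAMPLES

**The piecewise linear map of Ref. [1] and its neighbours.** Let $f_q$ be the even map with $f_q(0)=1$, $f_q(\pm1/5)=q$ and $f_q(\pm1)=-1$, linear in between. The map solved in [1] is $f_0$. Its density has jumps of size $3/5$ at $0$ and at the seam, and the map has a symmetric fold at both points. For even $g$ the function $\psi$ is odd, so $\mathcal L\Psi=0$. Hence $\Phi=\Psi$ and $\kappa=0$. Eq. (20) gives $\|D\|/\eta\to\frac65\langle|\xi|\rangle$, in agreement with the exact solution.

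Now take $q=3^{-k}$ with $k\ge1$. The slopes have sizes $5(1-q)$ and $\frac54(1+q)$, and each iteration multiplies the power of 3 in the denominator of $f_q^n(q)$ by $3^k$. The orbit of $q$ is therefore infinite and avoids $S$. Its denominators grow only exponentially, so $\ln(1/d_n)=O(n)$.

If $J(q)$ were zero, $\rho_0$ would be constant by (2). But the unequal slopes at $\pm1/5$ would then produce a jump at $q$. So $\rho_0$ has infinitely many jumps, and $\|D\|$ is of exact order $\eta\ln(1/\eta)$ for every admissible noise. An arbitrarily small change of the map thus destroys the linear law, although the map remains symmetric and fully chaotic.

**Maps whose branches are all onto.** Let $f$ have two or more smooth branches, each onto $[-1,1]$. The only possible jump is $J=\rho_0(-1)-\rho_0(1)$, at the seam, so (22) always applies. Suppose that $J\ne0$ and that both end branches increase, with slopes $a_+=f'(-1)$ and $a_-=f'(1)$. There are two channels, $u>0$ and $u<0$, with $\chi_\pm=\ln a_\pm$.

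The chain $u_{n+1}=Tu_n+\xi_{n+1}$ tends almost surely to $\pm\infty$, because a run of outward kicks takes it beyond $R_0$. Let $v(u)$ be the probability that it tends to $+\infty$ when $u_0=u$. Integrated over $u>0$, the series (13) telescopes, and

$$m_+=-m_-=\lim_n\int_{u>0}\mathcal P^n\Psi=-J\,\Gamma,\qquad\Gamma=-\int\psi\,v . \tag{26}$$

We claim that $\Gamma>0$. Let $[\xi_-,\xi_+]$ be the convex hull of the support of $g$. The function $v$ is nondecreasing, while $\psi$ is positive on $(\xi_-,0)$, is negative on $(0,\xi_+)$, and has integral zero. So $\Gamma>0$ unless $v$ is constant on $(\xi_-,\xi_+)$.

Suppose $v$ is constant on $(\xi_-,b)$ with $b>0$. Monotonicity and the identity $v(u)=\langle v(a_+u+\xi)\rangle$ for $u>0$ extend this to $(\xi_-,a_+b+\xi_+)$. By iteration the constant is $v(+\infty)=1$. The same argument on the left shows that it is $0$, a contradiction. Hence $K>0$ for *every* such map and every admissible noise.

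When $a_+=a_-=a$, start the chain at $u_0=0$. Summation by parts in (12) gives

$$\Phi(u)=J(a-1)\sum_{n\ge1}a^{-n}\big[\mathrm{Prob}(u_n\le u)-H(u)\big].$$

This has one sign on each half-line, so $\kappa_\pm=|J|\Gamma$. With $Z=\sum_{k\ge0}a^{-k}\xi_k$ we have $v(u)=\mathrm{Prob}(u+Z/a>0)$. Taking $\xi$ independent of $Z$, and noting that $\xi+Z/a$ has the law of $Z$, we find

$$\Gamma=\big\langle(\xi+Z/a)_+-(Z/a)_+\big\rangle=\tfrac12(1-a^{-1})\langle|Z|\rangle .$$

Therefore

$$K=|J|\,\frac{a-1}{a\ln a}\,\langle|Z|\rangle . \tag{27}$$

As an illustration, let $f(x)=(3+x)^2/2-3$ for $x<2\sqrt2-3$, and $f(x)=(3+x)^2/4-3$ otherwise. In the variable $\log_2[(3+x)/2]$ this is the doubling map. Thus $\rho_0=1/[(3+x)\ln2]$, $J=1/(4\ln2)$ and $a=2$. For uniform noise, $\langle|\xi+y|\rangle=(1+y^2)/2$ when $|y|\le1$. Since $|Z|\le2$ and $\langle Z^2\rangle=4/9$, this gives $\langle|Z|\rangle=5/9$. We obtain the closed form

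$$\|\rho_\eta-\rho_0\|=\Big(\frac{5}{72\,(\ln2)^2}+o(1)\Big)\,\eta\ln\frac1\eta . \tag{28}$$

**Tent maps.** Let $f(x)=a(\frac12-|x|)$ with $\sqrt2<a<2$. This map is mixing, and weak noise never carries an orbit to the seam. All jumps lie on the orbit $f^n(0)=ay_n/2$, where $y_0=0$ and $y_{n+1}=1-a|y_n|$.

Suppose first that $0$ has period $p$ and that $g$ is even. The operator $\mathcal P$ preserves oddness in $u$, and the fold annihilates odd functions. So $\mathcal P^p\Psi=0$, and $\kappa=0$ by (17). The linear law holds.

If the orbit of $0$ is infinite, $V$ is a single ray starting at $z_0=a/2$. Its first jump is $J_0=-2\rho_0(0)/a$, which is nonzero because $\rho_0$ is not constant. For rational $a$ the orbit is infinite and $\ln(1/d_n)=O(n)$. This is because $y_n-y_m$, for $m<n$, is the value at $a$ of an integer polynomial of degree $n-1$ with leading coefficient $\pm1$. So the order is exactly $\eta\ln(1/\eta)$ for every rational slope.

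For *almost every* $a$, Eqs. (19) and (22) give

$$\frac{\|\rho_\eta-\rho_0\|}{\eta\ln(1/\eta)}\to\frac{2\rho_0(0)}{a\ln a}\,\Big\langle\Big|\sum_{k\ge0}\frac{\xi_k}{(f^k)'(a/2)}\Big|\Big\rangle>0 . \tag{29}$$

To justify this we must show that $\ln(1/d_n)=o(n)$ for almost every $a$. We use a parameter-derivative estimate of the kind found in [15]. Where they exist, the derivatives $t_n=|dy_n/da|$ satisfy $t_{n+1}\ge at_n-1$. Hence $t_n-1/(a-1)$ grows at least by the factor $a$ per step once it is positive. It is positive at $n=3$ for $a>3/2$, since $t_3=2a-1$. It is positive at $n=5$ for $a<1.6$, since there $t_5=4a^3-3a^2-2a+1>3$. Thus, locally uniformly in $a$,

$$\Big|\frac{d}{da}(y_n-y_m)\Big|\ge ca^n\qquad(m<n,\ n\text{ large}),$$

with $c>0$. The unbounded growth of $t_n$ also shows that the periodic parameters are dense.

Fix $\epsilon>0$ and a slope $a_*$ for which $0$ is not periodic. The number of sign sequences of length $j$ realized by orbits of this map is the lap number of its $j$th iterate, which has exponential growth rate $a_*$ [16]. Choose $j$ for which it is at most $(a_*e^\epsilon)^j$. No new sequences of length $j$ occur for nearby slopes. Indeed, a limit of orbits with given signs meets $0$ at most once, and a small shift of its starting point restores those signs.

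Take a neighbourhood of $a_*$ on which this holds and $a>a_*e^{-\epsilon}$. There, $(y_1,\dots,y_{n-1})$ has at most $C(a_*e^\epsilon)^n$ sign sequences. Each occupies at most $n^2+1$ intervals, being defined by polynomial inequalities. The slopes for which $|y_n-y_m|<e^{-3\epsilon n}$ for some $m<n$ therefore have measure at most $Cn^3e^{-\epsilon n}$.

By the Borel–Cantelli lemma, almost every slope in the neighbourhood satisfies this inequality for only finitely many $n$. Countably many such neighbourhoods cover the non-periodic slopes, and only countably many slopes give a finite orbit. Letting $\epsilon\to0$ along a sequence completes the proof of (29).

## 6. CONCLUDING REMARKS

We have shown that the displacement of the invariant density is $O(\eta)$ exactly when no flux leaves the boundary layers at its jumps. In the piecewise linear model of [1], the folds cancel this flux. Otherwise the layers emit pulses that survive for about $\ln(1/\eta)$ iterations when the singular orbits are well separated.

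Ref. [1] also found that noise leaves the Lyapunov exponent unchanged in its symmetric models. Eq. (25) gives the behaviour of $\lambda_\eta=\int\rho_\eta\ln|f'|$ for every map covered by part (c). On the support of $b_{\gamma,n}$, the function $\ln|f'|$ equals $\ln[A_\gamma(n+1)/A_\gamma(n)]$ up to an error of the order of the width. Summing over $n$,

$$\int\widetilde D\ln|f'|=\eta(1-s)\ell\int F^\epsilon+O(\eta).$$

Here $|\int F^\epsilon|\le\epsilon$, because $\int F=0$. Only the bulk term in (25) survives as $s\to0$ and $\epsilon\to0$, and

$$\lambda_\eta=\lambda_0\Big(1-\eta\sum_\gamma m_\gamma N_\gamma\Big)+o(\eta\ell). \tag{30}$$

For the maps of Eq. (26) this becomes

$$\frac{\lambda_\eta-\lambda_0}{\eta\ln(1/\eta)}\to\lambda_0\,J\,\Gamma\Big(\frac1{\ln a_+}-\frac1{\ln a_-}\Big). \tag{31}$$

The limit is nonzero whenever $J\neq0$ and $a_+\ne a_-$. Examples are obtained by conjugating a skew Bernoulli shift by a smooth map close to the identity whose derivatives at the two ends differ.

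The results concern small $\eta$ and require $\inf|f'|>1$. They do not cover the square-root cusp map of [1], or the piecewise linear test map of [7], which has a branch of unit slope. When $\kappa>0$ and the singular orbits approach one another faster than exponentially, we have proved that $\|D\|/\eta$ diverges and is $O(\ln(1/\eta))$, but have not determined its precise growth.
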